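# Nonlocal whistler cascade and its coupling to ion cyclotron turbulence in incompressible Hall magnetohydrodynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an analytical theory of the coupling between whistler and ion cyclotron turbulence in incompressible Hall magnetohydrodynamics (MHD) with a strong mean magnetic field. Keeping all families of resonant triads in the anisotropic kinetic equations, we derive a law for the whistler energy flux with an explicit error bound. It shows that the classical spectrum $k_\perp^{-5/2}k_\parallel^{-1/2}$ is not stationary for whistlers. Any stationary cascade with this parallel dependence, and bounded by a multiple of the classical spectrum, must carry a factor $(\ln k_\perp)^{-1/2}$, with a universal constant that we obtain in closed form. Ion cyclotron fluctuations drive a share of the whistler flux which decays only as $(\ln k_\perp)^{-1/2}$, whereas a local estimate gives $k_\perp^{-2}$. The mechanism is elastic scattering by the large-scale magnetic field. A ray calculation extends it to strong ion cyclotron turbulence and gives the resulting whistler spectra and lifetime.

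## I. Introduction

Weak turbulence theory replaces the dynamics of many interacting waves by a kinetic equation for their spectrum [1]. Its best known predictions are the Kolmogorov–Zakharov (KZ) power laws, which carry a constant flux through scales. Such a law is a true solution only if the transfer is local, so that remote scales do not contribute to the flux.

In a plasma, several kinds of waves occupy the same scales. Below the ion inertial length $d_i$, Hall MHD supports right-handed whistlers (R) and left-handed ion cyclotron waves (L). Galtier [2] derived their kinetic equations. Neglecting the interactions between the two populations, he found for each of them

$$E(k_\perp,k_\parallel)\propto k_\perp^{-5/2}k_\parallel^{-1/2},\tag{1}$$

as obtained earlier for whistlers in electron MHD [3].

Meyrand, Kiyani, Gürcan and Galtier [4] then showed numerically that the two populations are substantially coupled. In their simulations weak whistler turbulence coexists with strong ion cyclotron turbulence, the magnetic spectrum is steeper than (1) at large scales, and the whistler signal disappears at small scales. They concluded that the known solutions must be amended. To our knowledge this has not been done. Later theories of the right-handed branch treat it in isolation, for instance through strongly local models [5] or nonlinear frequency shifts [6].

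The locality of (1) is part of the same problem. It has been established for inertial waves [7], which are analogous to ion cyclotron waves. For whistlers, (1) was retained after the convergence analysis of Ref. [8], and Ref. [2] argues that the anisotropic limit removes infrared divergences. On the other hand, Lyutikov [9] observed that the quasi-isotropic $k^{-2}$ spectrum of electron MHD violates infrared locality logarithmically. His observation is the closest precedent for the present work.

What, then, replaces (1) when all interactions are kept? We find

$$E_R\simeq\frac{\varepsilon b_0}{\lambda d_i}\,\frac{k_\perp^{-5/2}k_\parallel^{-1/2}}{\sqrt{G_L^2+\dfrac{2\varepsilon b_0}{\lambda d_i}\ln\dfrac{k_\perp}{k_0}}},\qquad \lambda=\tfrac32\,B\!\left(\tfrac54,\tfrac32\right)\simeq0.749 .\tag{2}$$

Here $B$ is Euler's beta function, $\varepsilon$ is the whistler flux per unit $\ln k_\parallel$, $k_0$ is the smallest wave number, and $G_L$ measures the magnetic shear of the ion cyclotron field.

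Two ideas are borrowed. Curing a marginal divergence by a logarithm goes back to Kraichnan [10], and has been made quantitative for quantum fluids by Zhu *et al.* [11]. Diffusion of waves by a slow large-scale field is known for internal waves [12,13]. The scattering of whistlers by kinetic Alfvén waves was discussed in Ref. [14].

Section II presents the model and Section III gives a heuristic account of (2).

In Section IV we reduce the coupled kinetic equations to one dimension.

Section V contains the main results and their proofs. They are statements about the kinetic equations, whose usual asymptotic closure we take as given.

Section VI treats strong ion cyclotron turbulence by a weak-scattering expansion.

Section VII summarises the results and discusses their limits.

## II. Incompressible Hall MHD

We use units in which $d_i=b_0=1$, with $b_0$ the mean field normalised to a velocity. The ideal equations are

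$$\partial_t\mathbf u=\mathbf u\times(\nabla\times\mathbf u)+\mathbf j\times(\mathbf e_\parallel+\mathbf b)-\nabla P,\qquad \partial_t\mathbf b=\nabla\times[\mathbf v\times(\mathbf e_\parallel+\mathbf b)].\tag{3}$$

All fields are solenoidal, $\mathbf j=\nabla\times\mathbf b$, and $\mathbf v=\mathbf u-\mathbf j$ is the electron velocity. We also set $\boldsymbol\Omega=\mathbf b+\nabla\times\mathbf u$. The amplitude and kinetic equations below are those of Ref. [2]. We rederive them because the value of $\lambda$ depends on their normalisation.

### A. Eigenmodes

Let $\mathbf h$ be a unit helical vector, with $i\mathbf k\times\mathbf h=\kappa\mathbf h$ and $\kappa=\pm|\mathbf k|$. The linear mode of frequency $\omega=ck_\parallel$, normalised by $|\mathbf u|^2+|\mathbf b|^2=1$, is

$$\mathbf u=\frac{\mathbf h}{\sqrt{1+c^2}},\quad \mathbf b=-c\,\mathbf u,\quad \mathbf v=c^2\mathbf u,\quad \boldsymbol\Omega=-\frac{\mathbf u}{c},\quad \kappa=c-\frac1c .\tag{4}$$

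There are four modes for each wave vector. Whistlers have $c=\pm c_R$, with $c_R=|\mathbf k|/2+\sqrt{1+|\mathbf k|^2/4}$, and ion cyclotron waves have $c=\pm1/c_R$. The magnetic fraction of the energy is $m=c^2/(1+c^2)$.

### B. Amplitude equation

The projection of the nonlinear terms of (3) on a mode $(\mathbf u',\mathbf b')$ is

$$\int\left[\mathbf u'\cdot(\mathbf u\times\boldsymbol\Omega)-\mathbf v'\cdot(\mathbf v\times\mathbf b)\right]d\mathbf x .$$

Consider a triad $\mathbf k+\mathbf p+\mathbf q=0$. Set $C=c_kc_pc_q$ and $g=\mathbf h_k\cdot(\mathbf h_p\times\mathbf h_q)$. By (4), the integrand is $g(C^2-1)/c_q$ divided by $\prod_j(1+c_j^2)^{1/2}$. Symmetrising in $\mathbf p$ and $\mathbf q$ gives the equation for the slow amplitudes,

$$\partial_tz_k^*=\tfrac12\sum_{c_p,c_q}\int g\,\frac{C-C^{-1}}{\prod_j(1+c_j^2)^{1/2}}\,V_k\,z_pz_q\,e^{-i(\omega_k+\omega_p+\omega_q)t}\,\delta(\mathbf k+\mathbf p+\mathbf q)\,d\mathbf p\,d\mathbf q .\tag{5}$$

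Here $V_k=c_k\Delta_k$ and $\Delta_k=c_p-c_q$, with cyclic permutations. Energy conservation is the identity $V_k+V_p+V_q=0$. If $A$ is the area of the triangle, then [15]

$$|g|^2=\frac{A^2(\kappa_k+\kappa_p+\kappa_q)^2}{2|\mathbf k|^2|\mathbf p|^2|\mathbf q|^2}.\tag{6}$$

From now on we take the anisotropic limit $\mu=k_\parallel/k_\perp\ll1$, and $k,p,q$ denote perpendicular wave numbers.

## III. Heuristic description of the cross-coupling

This section is only a guide, and the proofs do not rely on it.

An ion cyclotron wave acts on a whistler through its magnetic field, which is $k$ times smaller than its velocity. On the spectra (1), a mixed triad of comparable wave numbers is therefore less efficient than a pure whistler triad by a factor $k^{-2}$.

This estimate misses the large scales. A whistler packet travels at speed $k$ at an angle $\mu$ to the mean field. It is refracted by the magnetic fluctuations whose wave vectors are orthogonal to its path, that is, those with $q_\parallel\sim\mu q$. If $E^b$ is the magnetic spectrum of both populations, the transfer rate is

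$$\tau^{-1}\sim k\int^k q^2E^b(q,\mu q)\,dq .$$

Write $E_R=Fk^{-5/2}k_\parallel^{-1/2}$. Then $\tau^{-1}\sim k\mu^{-1/2}G$, with $G=G_L+\int^kF\,dq/q$. For constant $F$, every octave of whistlers contributes equally to $G$. The ion cyclotron contribution $G_L$ comes from the largest scales and does not decay with $k$.

A constant flux requires $\varepsilon\sim kk_\parallel E_R/\tau\sim FG$. Since $F=dG/d\ln k$, the square of $G$ grows linearly with $\ln k$, which is the form (2). These triads satisfy $q_\parallel/q\lesssim\mu$, so the anisotropic limit does not exclude them.

## IV. Coupled kinetic equations

Let $\langle z_kz_{k'}^*\rangle=e_k\,\delta(\mathbf k-\mathbf k')$. The standard three-wave closure [1] of (5) is

$$\partial_te_k=\pi\sum_{c_p,c_q}\int|g|^2Z\,V_k\,(V_ke_pe_q+V_pe_qe_k+V_qe_ke_p)\,\delta(\omega_k+\omega_p+\omega_q)\,\delta(\mathbf k+\mathbf p+\mathbf q)\,d\mathbf p\,d\mathbf q,\tag{7}$$

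where $Z=(C-C^{-1})^2/\prod_j(1+c_j^2)$.

We consider axisymmetric turbulence without helicity, so that $e_k$ does not depend on the signs of $c$ and $k_\parallel$. The energy spectrum of the branch $\sigma=R,L$, defined for $k_\parallel>0$, is $E_\sigma=4\pi ke_k$. We keep the parallel dependence of (1) and leave the perpendicular dependence free:

$$E_\sigma=F_\sigma(k)\,k^{-5/2}k_\parallel^{-1/2}.\tag{8}$$

The resonance conditions give $k_\parallel:p_\parallel:q_\parallel=\Delta_k:\Delta_p:\Delta_q$, with Jacobian $1/|\Delta_k|$. For the spectra (8), each product $e_ie_j$ contains the factor $|\Delta_k|\,|\Delta_i\Delta_j|^{-1/2}/k_\parallel$, which cancels this Jacobian. With $d\mathbf p_\perp=(pq/A)\,dp\,dq$ and (6), equation (7) becomes

$$k_\parallel\,\partial_tE_\sigma=T_\sigma(k)\equiv\sum_{c_p,c_q}\int M\,V_k\,S\,dp\,dq,\tag{9}$$

where

$$M=\frac{A(\kappa_k+\kappa_p+\kappa_q)^2Z}{8kpq},\qquad S=V_kY_pY_q+V_pY_qY_k+V_qY_kY_p,\qquad Y_j=\frac{F_j\,k_j^{-7/2}}{|\Delta_j|^{1/2}} .\tag{10}$$

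Equation (9) contains all the RRR, RRL, RLL and LLL triads. No expansion in $1/k$ has been made.

## V. Spectral properties: flux, locality and scaling

### A. Setup

Perpendicular wave numbers below some $k_0>0$ are absent, as in a finite box. We assume

$$0\le F_R\le F_*,\qquad 0\le F_L,\qquad F_L+|k\,dF_L/dk|\le F_\dagger,\qquad F_*\le F_\dagger .\tag{11}$$

No smoothness is required of $F_R$, and $F_L$ need not be stationary.

Fix a smooth nondecreasing function $\phi(y)$, equal to $0$ for $y\le0$ and to $1$ for $y\ge\ln2$. Give the mode $j$ the weight $\Phi_j=\phi(\ln(k_j/K))$ if it is a whistler, and $\Phi_j=0$ otherwise. The flux into whistlers beyond $K$, per unit $\ln k_\parallel$, is the symmetrised form of $\int\Phi\,T_R\,dk$:

$$\Pi(K)=2\sum_{c_k>0,\,c_p,\,c_q}\int_{k\ge p\ge q}M\,U\,S\,dk\,dp\,dq,\qquad U=\Phi_kV_k+\Phi_pV_p+\Phi_qV_q .\tag{12}$$

The two signs of $c_q$ are summed before integrating. The estimates below show that (9) for $\sigma=R$ and (12) then converge absolutely. Hence $\Pi(K)-\Pi(K')=\int(\Phi^{K}-\Phi^{K'})T_R\,dk$. If the whistler spectrum is stationary beyond some forcing range, $\Pi$ equals a constant $\varepsilon$ there.

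We write $x=\ln K$, denote $d/dx$ by a prime, and define

$$\langle F\rangle=\int F_R(Ke^y)\,\frac{d\phi}{dy}\,dy,\qquad \tilde F=\int F_R(Ke^y)\,e^{-|y|}\,dy,\qquad G(K)=\int_{k_0}^K(m_RF_R+m_LF_L)\,\frac{dq}{q}.$$

Thus $\langle F\rangle$ is an average over a band, which may be chosen as narrow as desired. Since $m_L\lesssim q^{-2}$, the ion cyclotron part of $G$ has a finite limit $G_L$.

Throughout, $K$ and $K_1$ exceed a fixed threshold. This threshold and the implied constants depend only on $k_0$ and $\phi$, except in (16), where they may also depend on the spectra.

### B. Results

**(i) Flux law.** For all spectra satisfying (11),

$$\Pi(K)=\lambda\,G(K)\left(\langle F\rangle-\tfrac13\langle F\rangle'\right)+O(\rho),\qquad \rho=F_*\tilde F+\frac{F_\dagger^2}{K}.\tag{13}$$

The mixed triads contribute $\lambda G_L(\langle F\rangle-\frac13\langle F\rangle')+O(F_\dagger^2/K)$.

**(ii) Failure of the KZ spectrum.** If $F_R$ is a positive constant, then $\Pi=\lambda F_R^2\ln K+O(1)$. No forcing confined to bounded $k_\perp$ can keep such a spectrum stationary, whatever the ion cyclotron spectrum in (11).

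**(iii) Form of every stationary cascade.** Suppose that $T_R=0$ for $k>K_1$. Then $\varepsilon\ge0$, and for $K\ge K_1$

$$\lambda\,G\,\langle F\rangle=\varepsilon+O(\rho),\tag{14}$$

$$G^2(K)=G^2(K_1)+\frac{2\varepsilon}{\lambda}\ln\frac K{K_1}+O\!\left(F_*G(K)+F_*^2+\frac{F_\dagger^2}{K_1}\right).\tag{15}$$

If $\varepsilon>0$, then as $K\to\infty$

$$\langle F\rangle=\sqrt{\frac{\varepsilon}{2\lambda\ln K}}\;\left[1+O\!\left((\ln K)^{-1/2}\right)\right],\qquad (2\lambda)^{-1/2}\simeq0.817 .\tag{16}$$

In band average, the mixed triads carry asymptotically the fraction $G_L/G(K)$ of the flux.

**(iv) Explicit asymptotic solution.** For $0<\varepsilon\le G_L^2$, let

$$F_R=\frac{\varepsilon}{\lambda\Gamma},\qquad \Gamma(k)=\left[G_L^2+\frac{2\varepsilon}{\lambda}\ln\frac k{k_0}\right]^{1/2}.\tag{17}$$

This is (2). With $F_*=F_R(k_0)$, its flux is

$$\Pi(K)=\varepsilon\left[1+O\!\left(F_*/\Gamma(K)\right)\right]+O(F_\dagger^2/K).\tag{18}$$

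The same holds for $\varepsilon>G_L^2$ if $G_L^2$ is replaced by $\varepsilon$ in $\Gamma$.

**(v) The coupling acts in one direction.** Mixed triads contribute only $O(F_\dagger^2K^{-1/2})$ to the ion cyclotron flux.

### C. Derivation of the flux law

Put $\delta=k-p$, so that $0\le\delta\le q$ and $p\ge k/2$. The factor $U$ vanishes unless $k>K$. For RRR triads it also vanishes unless $q<2K$.

For $k\ge k_0$ we have $c_R\asymp k$, $dc_R/dk\asymp1$ and $|d(1/c_R)/dk|\asymp k^{-2}$. Denote whistler wave numbers by $r$ and ion cyclotron ones by $\ell$. The triangle inequality gives $|C|\gtrsim1$ for RRL triads and $|C|\lesssim1$ for RLL triads. Therefore

$$Z_{RRR}\lesssim1,\qquad Z_{RRL}\lesssim\ell^{-2},\qquad Z_{RLL}\lesssim(\ell\ell')^2r^{-4}.\tag{19}$$

Since $A\le pq/2$, we always have $M\lesssim kZ$. If $\kappa_k$ and $\kappa_p$ have opposite signs, then $|\sum\kappa|\le2q$ and $M\lesssim q^2Z/k$.

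#### 1. Local triads, $q\ge k/8$

For RRR triads all wave numbers are of order $K$, and

$$M|US|\lesssim K^{-2}\sum_{i\ne j}F_iF_j|\Delta_i\Delta_j|^{-1/2}.$$

Each $|\Delta|$ is bounded below by a multiple of the difference of the other two wave numbers. At fixed $k_i$, the integral of $|\Delta_i\Delta_j|^{-1/2}$ over the remaining variables is thus $O(K)$. Bounding $F_j$ by $F_*$ gives a contribution $O(F_*\tilde F)$.

For RRL triads, (19) supplies an extra factor $k^{-2}$, and the contribution of all $k>K$ is $O(F_\dagger^2K^{-2})$.

For RLL triads, $M\lesssim k$ and $|V_j|\lesssim1$. The two ion cyclotron modes have $|\Delta|\asymp k$, and the whistler has $|\Delta|\gtrsim|\ell-\ell'|/k^2$. The contribution is $O(F_\dagger^2K^{-3})$.

#### 2. Elongated triads, $q<k/8$: subdominant families

Suppose first that $k$ and $p$ lie on the same branch with $c_kc_p>0$. Rearranging (10) gives $S=S_1+S_2$, with

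$$S_1=\operatorname{sgn}(\Delta_k)\,\frac{c_kc_p\,Y_q}{|\Delta_k\Delta_p|^{1/2}}\,[N(p)-N(k)],\qquad S_2=V_qY_kY_p,\tag{20}$$

where $N(k)=F(k)\,k^{-7/2}|c_k-c_q|^{3/2}/c_k$.

The table lists all families but one. The first two entries for $|\Delta|$ refer to the large pair, in the order named. The bounds on $M$, $U$ and $S$ follow from these entries and from (10) and (19). The fourth line also uses (20), where the smoothness of $F_L$ gains a factor $\delta/k$.

| Large pair | Mode $q$ | $\lvert\Delta\rvert$ | $M$ | $\lvert U\rvert$ | $\lvert S\rvert$ | Contribution |
|---|---|---|---|---|---|---|
| RR, $c_kc_p<0$ | R or L | $k,k,k$ | $m_qq^2/k$ | $qk$ | $F_*(F_qq^{-7/2}k^{-5/2}+F_kqk^{-7})$ | $F_*\tilde F+F_\dagger^2K^{-3/2}$ |
| RL | R | $q,k,k$ | $1/k$ | $qk$ | $F_\dagger^2q^{-5/2}k^{-7/2}$ | $F_\dagger^2K^{-2}$ |
| RL | L | $1/q,k,k$ | $q^2/k$ | $k/q$ | $F_\dagger^2q^{-7/2}k^{-7/2}$ | $F_\dagger^2K^{-5/2}$ |
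| LL, $c_kc_p>0$ | R | $q,q,\delta/k^2$ | $k^5/q^4$ | $q^2/k^2$ | $F_\dagger^2q^{-5/2}k^{-9/2}$ | $F_\dagger^2K^{-3}$ |
| LL, $c_kc_p<0$ | R | $q,q,1/k$ | $k^3/q^2$ | $q/k$ | $F_\dagger^2q^{-3}k^{-4}$ | $F_\dagger^2K^{-3}$ |

To obtain the last column, multiply the three bounds, multiply by $q$ for the integral over $\delta$, and integrate over $k>K$ and $q<k/8$. In the first line, the term $F_*\tilde F$ comes from a whistler $q<2K$. In the last two lines, $U$ vanishes unless $q>K$.

#### 3. Elongated triads: the dominant family

It remains to treat two whistlers with $c_k,c_p>0$ and a mode $q$ on either branch. Here

$$M\lesssim m_qk,\qquad |\Delta_k|\asymp|\Delta_p|\asymp k,\qquad \Delta_q\asymp\delta .$$

Using $\sum V_j=0$, write $U=U_1+U_2$ with

$$U_1=(\Phi_k-\Phi_p)V_k,\qquad U_2=(\Phi_q-\Phi_p)V_q .$$

*The term $US_2$.* We have $|U|\lesssim k\delta$ and $|S_2|\lesssim F_*F_k\,q\delta k^{-8}$. Integration over $\delta$ leaves $F_*F_km_qq^4k^{-6}$. This gives $O(F_*\tilde F)$ for a whistler $q<2K$, and $O(F_\dagger^2K^{-2})$ for an ion cyclotron mode.

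*The term $U_2S_1$.* The factor $V_q$ is odd in $c_q$. Each of the two terms of $MS_1$ changes by a relative amount $O(q/k)$ when $c_q\to-c_q$. The sum over the two signs therefore gains a factor $q/k$. After integration over $\delta$ it is bounded by a multiple of $F_*F_q\,m_q|c_q|/(qk^2)$. This gives $O(F_*\tilde F)$ for a whistler $q<2K$, and $O(F_\dagger^2/K)$ for an ion cyclotron mode.

*The term $U_1S_1$.* It is supported in $K<k<16K/7$. The part $q\ge K/8$ is bounded like the local triads. For $q<K/8$, the constraint $q<k/8$ is automatic, and the contribution to (12) is

$$2\sum_{c_q}\int_{k_0}^{K/8}dq\;m_qF_q\,q^{-7/2}\int_0^qd\delta\int dk\,H(k)\,[N(k-\delta)-N(k)],\tag{21}$$

where

$$H=\frac{M}{m_q}\,\frac{U_1c_kc_p}{|\Delta_k\Delta_p\Delta_q|^{1/2}} .$$

At fixed $q$ and $\delta$, Heron's formula gives $A=\frac14\sqrt{(q^2-\delta^2)((k+p)^2-q^2)}$. Moreover $Z=m_km_pm_q(1-C^{-2})^2$. Up to smooth factors $1+O(q/k)$, we thus have

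$$M=\tfrac14\,m_qk\sqrt{1-\delta^2/q^2},\qquad V_k=c_kc_p=|\Delta_k\Delta_p|=k^2,\qquad \Delta_q=\delta,\qquad N=F_Rk^{-3}.$$

It follows that

$$H=\tfrac14\,\delta^{1/2}\sqrt{1-\delta^2/q^2}\,\left[k^4\partial_k\Phi+h(k)\right],\qquad |h|+K|\partial_kh|\lesssim qK^2,$$

with $h$ supported in $[K,3K]$.

We now shift the variable $k$, so that the difference falls on the smooth function $H$ instead of $N$:

$$\int N(k)\,[H(k+\delta)-H(k)]\,dk=\tfrac14\,\delta^{3/2}\sqrt{1-\delta^2/q^2}\left[\int F_Rk^{-3}\,\partial_k(k^4\partial_k\Phi)\,dk+O\!\left(\frac qK\tilde F\right)\right].$$

The integral in the bracket equals $3\langle F\rangle-\langle F\rangle'$. The integral over $\delta$ is

$$\int_0^q\delta^{3/2}\sqrt{1-\delta^2/q^2}\,d\delta=\tfrac12B\!\left(\tfrac54,\tfrac32\right)q^{5/2}.$$

Summing over the two signs and the two branches of $c_q$, expression (21) becomes

$$\lambda\,G(K/8)\left(\langle F\rangle-\tfrac13\langle F\rangle'\right)+O\!\left[(F_*+F_\dagger/K)\tilde F\right].$$

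Replacing $G(K/8)$ by $G(K)$ adds an error of the same size. Since $\tilde F\le2F_*$, this proves (13). Every error that came from a mixed triad was $O(F_\dagger^2/K)$, which completes (i). Statement (ii) follows by taking $F_R$ constant.

For (v), place the weight $\Phi$ on the ion cyclotron modes instead. The bounds on $|U|$ in the table still hold, as do those for local triads. In the dominant family only the term $U_2$ is present. The one change is that the last two lines of the table lose the restriction $q>K$. They become $O(F_\dagger^2K^{-1/2})$ and $O(F_\dagger^2K^{-1})$, which proves (v).

### D. Derivation of the stationary spectra

We use the elementary relations

$$\langle F\rangle+|\langle F\rangle'|\lesssim\tilde F,\qquad \tilde F(x+z)\le e^{|z|}\tilde F(x),\qquad G'=F_R+O(F_\dagger K^{-2}).$$

Write (13) at $x+z$ with $\Pi=\varepsilon$, multiply by $3e^{-3z}$, and integrate over $z>0$. This operation maps $\langle F\rangle-\frac13\langle F\rangle'$ to $\langle F\rangle$. Since $G(x+z)-G(x)\lesssim zF_*+F_\dagger K^{-2}$, we obtain (14).

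Let $\langle G\rangle$ be the band average of $G$. Then

$$\langle G\rangle'=\langle F\rangle+O(F_\dagger K^{-2}),\qquad \langle G\rangle-G=O(\tilde F+F_\dagger K^{-2}),\qquad G\le2F_\dagger\ln(K/k_0).$$

Equation (14) therefore gives

$$\frac\lambda2\left(\langle G\rangle^2\right)'=\varepsilon+O(\rho).$$

We integrate this from $\ln K_1$ to $x$. The estimate $\int^x\tilde F\,dx\lesssim G(x)+F_*$ yields (15).

In (15), $G^2-O(F_*G)$ is bounded below, so $\varepsilon$ cannot be negative. If $\varepsilon>0$, then $G=(2\varepsilon x/\lambda)^{1/2}+O(1)$. As $\rho$ is bounded, (14) first gives $\langle F\rangle=O(x^{-1/2})$. Next,

$$\tilde F(x)\le2\int e^{-|y|}\langle F\rangle(x+y)\,dy=O(x^{-1/2}),$$

so that $\rho=O(x^{-1/2})$. A second use of (14) gives (16). The same average over $z$, applied to the mixed part of (13), gives $\lambda G_L\langle F\rangle+O(F_\dagger^2/K)$. Dividing by (14) yields the fraction $G_L/G$ and completes (iii).

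For the profile (17), we have $\Gamma'=F_R$ and $F_R'=-F_R^2/\Gamma$. Hence

$$G=\Gamma+O(F_*+F_\dagger K^{-2}),\qquad \langle F\rangle-\tfrac13\langle F\rangle'=F_R\left[1+O(F_*/\Gamma)\right],\qquad \tilde F\lesssim F_R .$$

Substitution in (13) gives (18). When $G_L^2$ is replaced by $\varepsilon>G_L^2$, the function $\Gamma$ starts from $\varepsilon^{1/2}\asymp F_*$, and these three estimates still hold. This proves (iv).

## VI. Whistlers in strong ion cyclotron turbulence

### A. Setup

In Ref. [4] the ion cyclotron component becomes strongly nonlinear at small scales, where (7) no longer describes it. The dominant family of triads can, however, be recovered without this equation. The calculation below is a leading-order expansion with the same formal status as (7). We do not claim error bounds for it.

By (4), whistlers contribute little to $\mathbf u$ and $\boldsymbol\Omega$ when $k\gg1$. The ion cyclotron field thus evolves almost autonomously (see also Ref. [16]). We treat it as a prescribed homogeneous random field, with no assumption on its degree of nonlinearity. We require that its scale be large compared with the whistler wavelength, and that $|\mathbf b|\ll\mu$. We also require that it change little while a whistler packet crosses one correlation length.

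The local whistler frequency is $|\mathbf k|\,\mathbf k\cdot(\mathbf e_\parallel+\mathbf b)$. The Doppler shift is negligible, because $|\mathbf v|\ll k|\mathbf b|$. Rays therefore obey $\dot{\mathbf k}=-|\mathbf k|\nabla(\mathbf k\cdot\mathbf b)$.

As in Ref. [13], we integrate the correlation of $\dot{\mathbf k}$ along an unperturbed ray of group velocity $\mathbf c_g$. This gives the diffusion tensor

$$D_{ij}=\pi|\mathbf k|^2\int q_iq_j\,k_mk_n\,\mathcal S_{mn}(\mathbf q)\,\delta(\mathbf q\cdot\mathbf c_g)\,d\mathbf q,\tag{22}$$

where $\mathcal S_{mn}$ is the spectral tensor of $\mathbf b$. Only second moments appear. Since $D_{ij}c_{g,j}=0$, the whistler energy is conserved on each surface of constant frequency.

### B. Results

For $\mu\ll1$ we have $\omega=kk_\parallel$ and $\mathbf q\cdot\mathbf c_g=kq_\parallel+k_\parallel q\cos\varphi$, where $\varphi$ is the angle between $\mathbf q_\perp$ and $\mathbf k_\perp$. The volume element is $2\pi\,dk\,d\omega$. The spectrum $\mathcal E(k,\omega)=E_R/k$ therefore obeys, at fixed $\omega$,

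$$\partial_t\mathcal E=\partial_k(D\,\partial_k\mathcal E),\qquad D=\frac{k^3}2\int dq\,q^2\int_0^{2\pi}d\varphi\,\sin^2\!\varphi\,\cos^2\!\varphi\;\mathcal P(q,\mu q|\cos\varphi|).\tag{23}$$

Here $\mathcal P(q,q_\parallel)$ is the spectrum of $\frac12\langle b_\perp^2\rangle$.

This provides an independent check of Section V. For helical waves $\mathcal P=\frac12\sum_\sigma m_\sigma E_\sigma$, and the angular integral is $\int\sin^2\varphi\,|\cos\varphi|^{3/2}d\varphi=4\lambda/3$. Hence $D=\frac\lambda3Gk^4\omega^{-1/2}$. With $\mathcal E=F_Rk^{-3}\omega^{-1/2}$, the flux per unit $\ln\omega$ is

$$-\omega D\,\partial_k\mathcal E=\lambda G\left(F_R-\tfrac13F_R'\right),$$

in agreement with (13), including the constant.

Equation (23) also shows which ion cyclotron scales matter. Suppose that the velocity has a roughly isotropic $q^{-5/3}$ spectrum beyond some wave number $q_s$. Then $\mathcal P\lesssim q^{-14/3}$ there, and this strongly nonlinear range adds only $O(\mu^{1/2}q_s^{-5/3})$ to $G_L$. The scattering remains controlled by the largest scales.

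Where the ion cyclotron field dominates $D$, equation (23) is linear and can be solved for any injection. Let $\mathcal P\propto q_\parallel^{-\alpha}$ at small $q_\parallel$, with $0\le\alpha<1$. Then $D\propto k^{3+2\alpha}\omega^{-\alpha}$. The steady solution that decays at infinity and carries a flux $J(\omega)$ is

$$\mathcal E=J(\omega)\int_k^\infty\frac{dk'}{D}=\frac{J(\omega)\,k}{(2+2\alpha)D}\propto k^{-2-2\alpha}.\tag{24}$$

Injection in a finite band of frequencies thus gives a perpendicular spectrum $k^{-2}$ for $\alpha=0$, and $k^{-3}$ for $\alpha=1/2$. The choice $J=\varepsilon/\omega$ with $\alpha=1/2$ gives (17) with $\Gamma=G_L$.

The mean time $\tau$ that a whistler needs to reach arbitrarily small scales satisfies $\partial_k(D\,\partial_k\tau)=-1$, with reflection at small $k$. It is finite:

$$\tau=\frac{k^2}{(1+2\alpha)D}.\tag{25}$$

Ion cyclotron turbulence can therefore remove whistlers without absorbing their energy, by carrying them to the dissipative scales at constant frequency.

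## VII. Conclusion

### A. Summary

We have determined how the cross-coupling reported in Ref. [4] modifies the weak turbulence solutions of Hall MHD.

The whistler flux is given by the law (13), which involves the accumulated magnetic shear of both populations. The classical whistler spectrum is not stationary, even without ion cyclotron waves. Within the class (8) and (11), every stationary cascade with nonzero flux is direct and follows (16). The profile (2) realises this law asymptotically.

The ion cyclotron share of the whistler flux decays only as $(\ln k_\perp)^{-1/2}$. In the opposite direction the coupling dies out as a power of $k_\perp$, leaving for ion cyclotron waves the inertial wave problem of Ref. [7].

### B. Discussion

The local slope of (2) is

$$-\frac52-\frac{1}{2\ln(k_\perp/k_*)},\qquad k_*=k_0\exp\!\left(-\frac{\lambda d_iG_L^2}{2\varepsilon b_0}\right).$$

The spectrum is steeper than (1) and flattens towards it. This is the trend seen in Ref. [4], where the slope passes from about $-2.8$ to $-2.5$. Those simulations have a short inertial range and a narrow isotropic forcing, so we claim no quantitative agreement.

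Two of their other observations can be reinterpreted. First, the transfers between kinetic and magnetic energy were negligible for $k_\perp d_i>10$, and the Hall transfer was local. Both facts are compatible with a persistent coupling. The scattering belongs to the Hall term and changes $k_\perp$ by at most $q_\perp$, so it appears on the diagonal of a shell-to-shell transfer function.

Second, the loss of whistlers was attributed to strongly nonlinear ion cyclotron modes of comparable scale. Section VI points instead to the largest ion cyclotron scales. Filtering the left-handed field at small or at large wave numbers would distinguish the two explanations.

Our results have limits. Section V assumes anisotropy, zero helicity, the parallel dependence (8) and the bounds (11). We have proved the necessary form of a stationary solution and given a profile whose flux is asymptotically constant. We have not proved that an exactly stationary solution exists, nor that it is stable. The full logarithmic range also requires the scattering to be weak down to $k_0$, which at fixed angle means a sufficiently strong mean field.

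Finally, weak kinetic Alfvén wave turbulence obeys the same reduced equations as oblique whistlers [8]. The logarithmic correction therefore applies to it as well, with $G_L=0$. In both systems the amplitude of the small-scale magnetic spectrum depends on the fluctuations at all larger scales, and not on the energy flux alone.
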